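\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathrm i}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\s}{\tilde s}
\newcommand{\rr}{\tilde r}
\newcommand{\m}{\mathsf m}
\newcommand{\sch}{\mathsf s}
\newcommand{\bd}{\mathbf d}
\newcommand{\wt}{\widetilde}
\newcommand{\eqd}{\overset{d}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\diag}{diag}

\title[Multipoint distribution of stationary half-space LPP]{Stationary half-space geometric last passage percolation: multipoint distribution and independence of the boundary parameter}
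\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the joint distribution at finitely many points of a row for half-space geometric last passage percolation started from any of its two-parameter stationary measures. There is no random shift, and one formula covers the whole phase diagram. Under critical scaling the profile converges to a continuous process with explicit finite-dimensional distributions, which we identify with the stationary half-space KPZ fixed point. We also prove that the law of the entire sequence of diagonal passage times does not depend on the boundary parameter. In particular, the high-density and maximal-current diagonal laws of Occelli and Zeng are equal to their low-density law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Last passage percolation (LPP) in a half-space is one of the few models in the KPZ class for which the effect of a boundary can be computed. Started from a corner, it is described by a Pfaffian Schur process \cite{BR01,BoR05,BBCS}. Stationary initial data are harder. The existing formulas treat either a one-parameter subfamily of the stationary measures or a single observation point. This paper removes both restrictions.

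\medskip
\noindent\textbf{Half-space LPP.}
We write $\omega\sim\Geom(p)$ if $\Pb(\omega=k)=(1-p)p^k$ for $k\ge0$, with $\Geom(0)=0$ and $\Geom(1)=\infty$. Fix a bulk parameter $q\in(0,1)$, put $a=\sqrt q$, and fix a boundary parameter $r\in[0,1/a)$. The weights $\omega_{i,j}$, $i\ge j\ge2$, are independent, $\Geom(q)$ for $i>j$ and $\Geom(ra)$ for $i=j$. Let $\mathbf G(i,j)$ be the last passage times with prescribed values on the first row, and let $h_N(x)=\mathbf G(N+1+x,N+1)$ for $N,x\ge0$. Thus, for $N,x\ge1$,
\begin{equation}\label{rec}
h_N(0)=h_{N-1}(1)+\omega_{N+1,N+1},\qquad
h_N(x)=\max\{h_N(x-1),h_{N-1}(x+1)\}+\omega_{N+1+x,N+1}.
\end{equation}
The initial profile $h_0$ is always independent of the weights.

\medskip
\noindent\textbf{Half-space stationary model.}
It is convenient to define the initial profiles with one extra parameter.

\begin{defi}\label{def}
Let $0<s,t<1/a$ and $0\le r\le t$. Let $R_1,R_2$ be random walks started at $0$ with $\Geom(at)$ and $\Geom(as)$ steps, and let $Y\sim\Geom(r/t)$, all independent. Set $\cI_{r,s,t}(0)=0$ and
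\[
\cI_{r,s,t}(x)=R_2(x)+\Big(\max_{1\le k\le x}\{R_1(k)-R_2(k-1)\}-Y\Big)_+,\qquad x\ge1.
\]
The pair $(r,s)$ is \emph{admissible} if $a<s\le1$ and $0\le r\le1/s$. In that case $\cI_{r,s}:=\cI_{r,s,1/s}$.
\end{defi}

\begin{prop}[{\cite[Proposition 3.2]{BC23}}]\label{stat}
If $(r,s)$ is admissible and $h_0=\cI_{r,s}$, then $h_N-h_N(0)\eqd\cI_{r,s}$ for all $N$.
\end{prop}

The case $r=0$ follows from the case $r>0$ by a limit. These are all the extremal stationary measures \cite{DSY}. The high-density phase is $s<1$, $rs<1$. The maximal-current phase is $s=1$, $r<1$, and the low-density phase is $rs=1$. For $r=s$ and for $r=1/s$ the profile is a random walk, and the measure is called product stationary.

For product stationary exponential LPP, Betea, Ferrari and Occelli found the one-point and multipoint distributions \cite{BFO20,BFO22}. For the two-parameter measures, one-point formulas containing a random shift were found in \cite{BKL,Zeng,ZZ}, and Zeng \cite{Zeng} asked for the multipoint distribution. Occelli and Zeng \cite{OZ} removed the shift for one point on the diagonal. They obtained a separate limit formula in each phase, and showed that the high-density formula reduces to the low-density one at the two product stationary values of the boundary parameter. They left open the off-diagonal and multipoint distributions and the identification with the KPZ fixed point.

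For deterministic initial data, multipoint formulas are known for half-space TASEP \cite{Zhang} and polynuclear growth \cite{CZ}. Dauvergne and Zhang \cite{DZ} constructed the half-space directed landscape as the limit of exponential LPP, and Chen \cite{Chen} proved that polynuclear growth has the same limit. To our knowledge, these formulas have not been averaged in closed form over the two-parameter stationary data.

\medskip
\noindent\textbf{Goals and methods.}
An LPP model with two extra rows of parameters $t$ and $s$ produces a profile of the type in Definition~\ref{def}, but adds a shift that is correlated with it. We keep these two rows and add a \emph{negative row}: we subtract the variable $r$ from the specialization of the Pfaffian Schur process. The weights become signed. Nevertheless, their first parts have a probability law, namely that of $h_N$ plus an \emph{independent} geometric variable. This works at all points of the row at once.

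The independent shift is then removed, and the limit $t\to1/s$ is taken, as in \cite{BFP,BFO22}. We write the Fredholm Pfaffian on a contour, in the spirit of \cite{BKL} and \cite[Section 8]{OZ}. All information about the observation points then sits in one scalar kernel, which is an expectation over two independent random walks.

\subsection{Main results}\ \smallskip

\noindent\textbf{Multipoint formula at finite size.}
Theorem~\ref{T1} gives the joint law of $h_N(x_1),\dots,h_N(x_m)$ for every admissible pair $(r,s)$.

\smallskip
\noindent\textbf{Scaling limit.}
Theorem~\ref{T2} gives convergence of the whole profile and a formula for all finite-dimensional distributions of the limit. It covers the three phases, their boundaries, and fixed subcritical values of $r$. The limit theorems of \cite{OZ} concern the case $m=1$, $x_1=0$.

\smallskip
\noindent\textbf{Matching of the phases.}
Theorem~\ref{T3} shows that the law of $(h_N(0))_{N\ge0}$ does not depend on $r$. So the two-parameter family of diagonal laws in \cite{OZ} has only one parameter.

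\smallskip
\noindent\textbf{Matching with the KPZ fixed point.}
Theorem~\ref{T4} identifies the limit with the stationary half-space KPZ fixed point, as expected in \cite{OZ}. We do not obtain a formula for the joint law at several times.

\subsection{Organization of the paper}
Section~\ref{S2} contains the statements. Section~\ref{S3} introduces the negative row and derives a Fredholm Pfaffian for $st<1$. Section~\ref{S4} continues it to $st=1$, and Section~\ref{S5} takes the scaling limit. Sections~\ref{S6} and~\ref{S7} prove the two matching theorems.

\section{Main results}\label{S2}

Let $\nu$ be a complex measure on a contour, $K$ a skew-symmetric $2\times2$ matrix kernel, $v,v'$ two functions with values in row vectors of length two, and $E$ a number. The \emph{bordered Fredholm Pfaffian} is
\begin{equation}\label{border}
\Pf(K;E,v,v')_\nu=\sum_{j\ge0}\frac1{j!}\int\Pf
\begin{pmatrix}
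0&E&[v(z_l)]_l\\
-E&0&[v'(z_l)]_l\\
-[v(z_i)^{\mathsf T}]_i&-[v'(z_i)^{\mathsf T}]_i&[K(z_i,z_l)]_{i,l}
\end{pmatrix}\prod_{i=1}^j\nu(dz_i),
\end{equation}
where $1\le i,l\le j$. We write $\mathbf 1=(1,\dots,1)$.

\begin{thm}[Finite size, all phases]\label{T1}
Let $(r,s)$ be admissible and $h_0=\cI_{r,s}$. For all integers $N\ge0$ and $0\le x_1<\dots<x_m$, and all $\bd\in\Z^m$,
\[
\Pb\big(h_N(x_i)\le d_i,\ 1\le i\le m\big)=\Upsilon_N(\bd)-\Upsilon_N(\bd-\mathbf 1),\qquad
\Upsilon_N(\bd)=\frac{D_N(t,s)}{t-s}\bigg|_{t=1/s}.
\]
\end{thm}

Here $D_N$ is defined as follows. Put $M=x_m$, let $S$ be a random walk started at $0$ with $\Geom(a)$ steps, and set
\begin{gather*}
\m=\min_i\{d_i-S_{x_i}\},\qquad \cE_z=z^{S_M}\Big(\frac{1-az}{1-a}\Big)^M,\\
c(z,w)=\frac{z-w}{1-zw},\qquad \ell_z(k)=(z-r)\sum_{0\le j<k}(rz)^j .
\end{gather*}
With primes referring to an independent copy of $S$, let
\begin{equation}\label{Theta}
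\Theta(z,w)=\E\Big[\cE_z\cE'_w\,(zw)^{\m\wedge\m'}\big(c(z,w)-\ell_z(\m-\m')+\ell_w(\m'-\m)\big)\Big].
\end{equation}
Finally, set
\begin{gather*}
\varphi(z)=z\Big(\frac{1-az}{1-a/z}\Big)^N,\qquad \nu(dz)=\frac{\varphi(z)}{1-z^2}\frac{dz}{2\pi\I},\qquad K=\diag(c,-\Theta),\\
v_u(z)=\big(c(1/u,z),\ \varphi(u)\Theta(u,z)\big),\qquad E(t,s)=c(t,s)-\varphi(t)\varphi(s)\Theta(t,s),\\
D_N(t,s)=\Pf(K;E(t,s),v_t,v_s)_\nu .
\end{gather*}
The contour goes once counterclockwise around the origin, in the annulus $a<|z|<\min\{|t|^{\pm1},|s|^{\pm1}\}$. The singularity of $E$ at $ts=1$ is removable, and $D_N$ is holomorphic and antisymmetric in $(t,s)$ (Lemma~\ref{analytic}). For $s=1$ the quotient means $\partial_tD_N(1,1)$.

For the scaling limit, let
\[
\kappa_1=\frac a{1-a},\qquad \kappa_2=\frac a{(1-a)^2},\qquad \kappa_3=\frac{a(1+a)}{(1-a)^3},\qquad L=(\kappa_3N)^{1/3}.
\]
The $\kappa_j$ are the cumulants of $\Geom(a)$, and $L$ is the scale $(c_0N/2)^{1/3}$ of \cite{OZ}. Define $\bar h_N$ by linear interpolation of
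\[
\bar h_N(\xi)=L^{-1}\big(h_N(x)-2\kappa_1N-\kappa_1x\big),\qquad \xi=\frac{\kappa_2x}{2L^2}.
\]

\begin{thm}[Scaling limit, all phases]\label{T2}
Let $q\in(0,1)$ be fixed or, more generally, let $q=q_N$ with $\inf q_N>0$ and $\inf N(1-q_N)>0$. Let $h_0=\cI_{r,s}$, where $(r,s)=(r_N,s_N)$ is admissible and
\[
L\log s\to\s\in(-\infty,0],\qquad L\log r\to\rr\in[-\infty,-\s].
\]
Then $\bar h_N$ converges in law, uniformly on compact subsets of $[0,\infty)$, to a continuous process $\mathcal A_{\rr,\s}$. For $0\le\xi_1<\dots<\xi_m$ and $\tilde\bd\in\mathbb R^m$,
\begin{equation}\label{limit}
\Pb\big(\mathcal A_{\rr,\s}(\xi_i)\le\tilde d_i,\ 1\le i\le m\big)=\partial_y\wt\Upsilon(\tilde\bd+y\mathbf 1)\big|_{y=0},\qquad
\wt\Upsilon(\tilde\bd)=\frac{\wt D(\tau,\s)}{\tau-\s}\bigg|_{\tau=-\s}.
\end{equation}
\end{thm}

To define $\wt D$, let $B$ be a Brownian motion with $\E B(\xi)^2=2\xi$, and set
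\begin{gather*}
\tilde\m=\min_i\{\tilde d_i-B(\xi_i)\},\qquad \wt\cE_\zeta=e^{\zeta B(\xi_m)-\zeta^2\xi_m},\\
\tilde c(\zeta,\eta)=\frac{\eta-\zeta}{\zeta+\eta},\qquad \tilde\ell_\zeta(u)=(\zeta-\rr)\int_0^{u_+}e^{(\rr+\zeta)y}\,dy .
\end{gather*}
For $\rr=-\infty$ we put $\tilde\ell_\zeta(u)=1_{\{u>0\}}$. Let
\begin{gather*}
\wt\Theta(\zeta,\eta)=\E\Big[\wt\cE_\zeta\wt\cE'_\eta\,e^{(\zeta+\eta)(\tilde\m\wedge\tilde\m')}\big(\tilde c(\zeta,\eta)-\tilde\ell_\zeta(\tilde\m-\tilde\m')+\tilde\ell_\eta(\tilde\m'-\tilde\m)\big)\Big],\\
\tilde\nu(d\zeta)=-\frac{e^{-\zeta^3/3}}{2\zeta}\frac{d\zeta}{2\pi\I},\qquad \wt K=\diag(\tilde c,-\wt\Theta),\qquad
\tilde v_\sigma(\zeta)=\big(\tilde c(-\sigma,\zeta),\ e^{-\sigma^3/3}\wt\Theta(\sigma,\zeta)\big),\\
\wt E(\tau,\sigma)=\tilde c(\tau,\sigma)-e^{-(\tau^3+\sigma^3)/3}\wt\Theta(\tau,\sigma),\qquad
\wt D(\tau,\sigma)=\Pf(\wt K;\wt E(\tau,\sigma),\tilde v_\tau,\tilde v_\sigma)_{\tilde\nu}.
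\end{gather*}
The contour $\wt\Gamma$ consists of the two rays $-\gamma+ue^{\pm2\pi\I/3}$, $u\ge0$, oriented upwards, with $\gamma=|\s|+3$. Again the singularity of $\wt E$ is removable, and for $\s=0$ the quotient is a derivative.

For a single point on the diagonal, $\Theta(z,w)=(zw)^{d_1}c(z,w)$, so $r$ disappears from the formula. The next theorem shows that this persists for all times jointly.

\begin{thm}[The diagonal does not depend on $r$]\label{T3}
Fix $q\in(0,1)$ and $s\in(a,1]$, and let $h_0=\cI_{r,s}$. The law of the sequence $(h_N(0))_{N\ge0}$ is the same for all $r\in[0,1/s]$.
\end{thm}

\begin{cor}\label{cor}
Let $P^{\rm HD}_{\rr,\s}$, $P^{\rm MC}_{\rr,0}$ and $P^{\rm LD}_{\rr}$ be the limit laws in Theorems 2, 3 and 4 of \cite{OZ}. Then $P^{\rm HD}_{\rr,\s}=P^{\rm LD}_{\s}$ and $P^{\rm MC}_{\rr,0}=P^{\rm LD}_0$ for every $\rr$ for which the left side is defined.
\end{cor}

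For the last statement, let $B_1,B_2$ be Brownian motions with variance parameter $2$ and drifts $-2\s$ and $2\s$. Let $\wt Y$ be exponential with rate $-(\rr+\s)\in[0,\infty]$. With all three independent, set
\[
\wt\cI_{\rr,\s}(\xi)=B_2(\xi)+\Big(\max_{0\le u\le\xi}\{B_1(u)-B_2(u)\}-\wt Y\Big)_+ .
\]

\begin{thm}[KPZ fixed point]\label{T4}
Let $\s\le0$ and $-\infty\le\rr\le-\s$. Let $\mathcal L^{\rr}$ be the half-space directed landscape of \cite{DZ} with boundary parameter $\rr$, independent of $\wt\cI_{\rr,\s}$, and let
\[
\mathfrak h(T,\xi)=\sup_{u\ge0}\big\{\wt\cI_{\rr,\s}(u)+\mathcal L^{\rr}(u,0;\xi,T)\big\}.
\]
Then the finite-dimensional distributions of $\mathfrak h(1,\cdot)$ are given by \eqref{limit}. Those of $(\mathfrak h(T,0))_{T>0}$ do not depend on $\rr$.
\end{thm}

\section{Multipoint distribution with an independent shift}\label{S3}

In this section $a<s,t<1$, $s\ne t$, $0<r<st$ and $h_0=\cI_{r,s,t}$. We let $X\sim\Geom(st)$ be independent of everything else.

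\subsection{Pfaffian Schur weights}
See \cite{Mac} for symmetric functions. We write $\sch_\lambda$ for Schur functions, $o(\lambda)=\lambda_1-\lambda_2+\lambda_3-\cdots$, and $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. A specialization $\varrho$ is determined by $H(\varrho;z)=\sum_k\sch_{(k)}(\varrho)z^k$. Adding a variable $u$ divides $H$ by $1-uz$ and gives a specialization $\varrho\cup u$. For $\mathbf b=(b_1,\dots,b_M)$, give a sequence $\lambda^0\prec\dots\prec\lambda^M$ the weight
\[
W_{r,\mathbf b,\varrho}=r^{o(\lambda^0)}\prod_{x=1}^Mb_x^{|\lambda^x|-|\lambda^{x-1}|}\;\sch_{\lambda^M}(\varrho).
\]
We say that $W$ \emph{represents} a random vector $(f(0),\dots,f(M))$ if $W$ is absolutely summable, has nonzero total mass, and after normalization gives $(\lambda^0_1,\dots,\lambda^M_1)$ the law of $f$.

The next lemma is the usual local growth rule, as in \cite{BBNV}. We include the proof because our weights are signed.

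\begin{lem}\label{growth}
Let $r,b_0,\dots,b_M\in(0,1)$. If $W_{r,(b_0,\mathbf b),\varrho}$ represents $f$, then $W_{r,\mathbf b,\varrho\cup b_0}$ represents the vector $g$ defined by
\[
g(0)=f(1)+\omega_0,\qquad g(x)=\max\{g(x-1),f(x+1)\}+\omega_x,
\]
where $\omega_0\sim\Geom(rb_0)$ and $\omega_x\sim\Geom(b_0b_x)$ are independent of each other and of $f$.
\end{lem}

\begin{proof}
Fix partitions $\alpha,\beta$. For $\mu\prec\alpha,\beta$ and $\omega\ge0$ define $\lambda=\Phi_{\alpha,\beta}(\mu,\omega)$ by
\[
\lambda_1=\alpha_1\vee\beta_1+\omega,\qquad \lambda_{i+1}=\alpha_{i+1}\vee\beta_{i+1}+\alpha_i\wedge\beta_i-\mu_i .
\]
This is a bijection onto $\{\lambda\succ\alpha,\beta\}$, and $|\lambda|+|\mu|=|\alpha|+|\beta|+\omega$. If $\alpha=\beta$, then also $o(\lambda)=o(\mu)+\omega$.

Given $\mu^0\prec\dots\prec\mu^{M+1}$ and $\omega_0,\dots,\omega_M$, put $\lambda^0=\Phi_{\mu^1,\mu^1}(\mu^0,\omega_0)$ and $\lambda^x=\Phi_{\lambda^{x-1},\mu^{x+1}}(\mu^x,\omega_x)$. We get a bijection onto the sequences $\lambda^0\prec\dots\prec\lambda^M\succ\mu^{M+1}$, and the first parts follow the stated recursion. By the two identities above, the weight of the input times $(rb_0)^{\omega_0}\prod_x(b_0b_x)^{\omega_x}$ equals
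\[
r^{o(\lambda^0)}\prod_{x=1}^Mb_x^{|\lambda^x|-|\lambda^{x-1}|}\;b_0^{|\lambda^M|-|\mu^{M+1}|}\,\sch_{\mu^{M+1}}(\varrho).
\]
Sum over $\mu^{M+1}$ using the branching rule.
\end{proof}

\subsection{Removing the correlated shift by a negative row}
From now on $\mathbf b=(a,\dots,a)$, and we omit it. Define $\varrho_N$ by
\[
H(\varrho_N;z)=\frac{1-rz}{(1-tz)(1-sz)(1-az)^N}.
\]

\begin{prop}\label{negative}
For all $N,M\ge0$, the weight $W_{r,\varrho_N}$ represents $(h_N(x)+X)_{0\le x\le M}$.
\end{prop}

\begin{proof}
By Lemma~\ref{growth} and \eqref{rec} it suffices to treat $N=0$. Consider sequences $\pi^0\prec\dots\prec\pi^M$ of pairs of integers $\pi_1\ge\pi_2$, with $\pi^0_1\ge0$ and with $\pi_2$ allowed to be negative. Give them the positive weight
\[
V=r^{\pi^0_1-\pi^0_2}\,a^{|\pi^M|-|\pi^0|}\,\sch_{\pi^M}(t,s),\qquad \sch_\pi(t,s)=\frac{t^{\pi_1+1}s^{\pi_2}-s^{\pi_1+1}t^{\pi_2}}{t-s}.
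\]
This is a two-layer weight of the kind used in \cite{BCY}.

\emph{Step 1: under $V$, the first parts have the law of $h_0+X$.}
Translating all coordinates by $1$ multiplies $V$ by $st$. Hence $\pi_1^0\sim\Geom(st)$, independently of the recentred sequence $\pi-\pi_1^0$.

Now put $r'=r/(st)<1$ and consider $W_{r',(t,s)}$, which is supported on partitions with at most two parts. With $\pi=\lambda-\lambda_1^0$, its value is $(st)^{\lambda^0_2}V(\pi)$. Summing over $\lambda_2^0\ge0$ shows that $V$ is summable and that the recentred sequences have the same law under the two weights. Apply Lemma~\ref{growth} twice, starting from the empty specialization, $f=0$ and the parameters $(t,s,a,\dots,a)$. It shows that $\lambda_1^x-\lambda_1^0$ is the profile of Definition~\ref{def}, with $Y\sim\Geom(r's)=\Geom(r/t)$.

\emph{Step 2: comparison of $V$ and $W_{r,\varrho_0}$.}
The value $\sch_\lambda(\varrho_0)$ is the sum of $(-r)^{|\lambda|-|\mu|}\sch_\mu(t,s)$ over all $\mu$ such that $\lambda/\mu$ is a vertical strip. It vanishes unless $\lambda=(\lambda_1,\lambda_2,1^k)$. With $C_0=(1-r/t)(1-r/s)$, the formula for $\sch_\pi(t,s)$ gives
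\begin{equation}\label{hook}
\sch_{(\lambda_1,\lambda_2,1^k)}(\varrho_0)=C_0(-r)^k\sch_{(\lambda_1,\lambda_2)}(t,s)\quad(\lambda_2\ge1),\qquad
\sch_{(\lambda_1)}(\varrho_0)=C_0\sum_{j\ge0}r^j\sch_{(\lambda_1,-j)}(t,s).
\end{equation}
Fix all first and second parts $\lambda_1^x,\lambda_2^x$. We claim that the sum of $W_{r,\varrho_0}$ over the tail lengths $k_x$ is $C_0(1-ra)^M$ times the sum of $V$ over all $\pi$ with $\pi_1^x=\lambda_1^x$ and $(\pi_2^x)_+=\lambda_2^x$.

Let $x_0$ be the first index with $\lambda_2^{x_0}\ge1$. For $x>x_0$, interlacing allows $k_x-k_{x-1}\in\{0,1\}$, and each such choice contributes a factor $1-ra$. There are three cases.
\begin{itemize}
\item If $x_0=0$, there is a single $\pi$. The sum over $k_0$ contributes $\sum_{k\ge0}r^{k\bmod2}(-r)^k=1$.
\item If $1\le x_0\le M$, then $k_x=0$ for $x\le x_0$, so the tails contribute $(1-ra)^{M-x_0}$. On the other side, $V$ depends on $\pi_2^0\le\dots\le\pi_2^{x_0-1}\le0$ only through $(ra)^{-\pi_2^0}$. The sum of this factor is $(1-ra)^{-x_0}$.
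\item If there is no such index, there are no tails. Summing $V$ over $\pi_2^0\le\dots\le\pi_2^M=-j$ gives the factor $(1-ra)^{-M}r^j\sch_{(\lambda_1^M,-j)}(t,s)$. Now sum over $j$ using \eqref{hook}.
\end{itemize}
This proves the claim. Taking absolute values in the tail sums changes them by a bounded factor, so $W_{r,\varrho_0}$ is absolutely summable.
\end{proof}

\subsection{Distribution as a Fredholm Pfaffian}
For $Z=(z_1,\dots,z_j)$ we write $c[Z]=\Pf[c(z_i,z_l)]$ and $\Theta[Z]=\Pf[\Theta(z_i,z_l)]$. Both are zero when $j$ is odd. We use four standard facts about Pfaffians of even size $n$; see \cite{Ste,IW}.
\begin{itemize}
\item[(P1)] $c[Z]=\prod_{i<l}c(z_i,z_l)$.
\item[(P2)] $\Pf(A+A')=\sum_I\epsilon(I)\Pf A_I\Pf A'_{I^c}$. The sum is over subsets of even size, and $\epsilon(I)$ is the sign of the shuffle $(I,I^c)$.
\item[(P3)] $\sum_{y_1>\dots>y_n}\Pf[A(y_i,y_l)]\det[f_l(y_i)]=\Pf\big[\sum_{y,y'}A(y,y')f_i(y)f_l(y')\big]$.
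\item[(P4)] If $|A_{il}|\le f_if_l$, then $|\Pf A|\le n^{n/4}\prod_if_i$. This is Hadamard's inequality.
\end{itemize}

Write $\Theta=c\,\Theta_1+\Theta_2$, where $\Theta_1(z,w)=\E[\cE_z\cE'_w(zw)^{\m\wedge\m'}]$.

\begin{lem}\label{holo}
The functions $\Theta_1,\Theta_2$ are holomorphic in $(z,w,r)$ for $a<|z|,|w|<1/a$ and $|r|<1/a$. Moreover, $\Theta_1=1$ when $zw=1$.
\end{lem}

\begin{proof}
We have $\min_id_i\le\m+S_M\le d_m$. So, with $k=|S_M-S'_M|$, both integrands are bounded locally uniformly by $C(k+1)\max\{|z|^{-1},|w|^{-1},|r|\}^k$. The probability of a given value of $k$ is at most $C(k+1)^Ma^k$. The last assertion follows from $\E\,\cE_z=1$.
\end{proof}

\begin{prop}\label{series}
If $\max\{s,t\}<R<1$, then
\begin{equation}\label{shifted}
\Pb\big(h_N(x_i)+X\le d_i\ \forall i\big)=\sum_{j\ge0}\frac1{j!}\int_{|z_i|=R}c[Z]\,\Theta[Z]\prod_{i=1}^jc(z_i,1/t)\,c(z_i,1/s)\,\nu(dz_i).
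\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal Z(\varrho)$ be the total mass of $W_{r,\varrho}$, and $\mathcal W(\varrho)$ the mass of the event $\{\lambda_1^{x_i}\le d_i\ \forall i\}$. Put $\phi_\varrho(z)=H(\varrho;1/z)/H(\varrho;z)$. We prove that
\begin{equation}\label{general}
\frac{\mathcal W(\varrho)}{\mathcal Z(\varrho)}=\mathcal S(\varrho):=\sum_{j\ge0}\frac1{j!}\int_{|z_i|=R}c[Z]\,\Theta[Z]\prod_{i=1}^j\frac{(1-rz_i)\phi_\varrho(z_i)}{(z_i-r)(1-z_i^2)}\frac{dz_i}{2\pi\I}
\end{equation}
for $\varrho=\varrho_N$. In that case the negative row cancels the factors containing $r$, and the measure in \eqref{general} is the one in \eqref{shifted}. Proposition~\ref{negative} then finishes the proof.

\emph{Step 1: finitely many variables.}
Let $\varrho=(u_1,\dots,u_n)$, with $n$ even and the $u_i\in(0,R)$ distinct. Use the coordinates $y_i=\lambda_i-i+1\ge1-n$, and let $A(y,y')=\operatorname{sgn}(y-y')r^{|y-y'|-1}$, with $A(y,y)=0$. Then $r^{o(\lambda)}=\Pf[A(y_i,y_l)]$: subtract $r^{y_1-y_2}$ times the second row and column from the first, and induct.

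By the Jacobi--Trudi formula, each interlacing step has weight $\det[a^{y'_l-y_i}1_{\{y'_l\ge y_i\}}]$. Also $\sch_\lambda(\varrho)$ is proportional to $\det[u_l^{y_i+n-1}]$. The Cauchy--Binet formula and (P3) give
\[
\frac{\mathcal W(\varrho)}{\mathcal Z(\varrho)}=\frac{\Pf[\Omega_n(u_i,u_l)]}{\Pf[\Omega^0_n(u_i,u_l)]},\qquad
\Omega_n(z,w)=\sum_{y,y'\ge1-n}A(y,y')z^yw^{y'}\,\E\big[\cE_z\cE'_w1_{\{y\le\m,\,y'\le\m'\}}\big].
\]
Here $\Omega_n^0$ is the same sum without the indicator, namely
\[
\Omega_n^0(z,w)=\frac{(zw)^{1-n}\,c(z,w)}{(1-rz)(1-rw)}.
\]
The function $e_n=(zw)^{n-1}(1-rz)(1-rw)(\Omega_n^0-\Omega_n)$ is holomorphic for $|z|,|w|<1$. The ratio above equals $\Pf[(c-e_n)(u_i,u_l)]/\Pf[c(u_i,u_l)]$. By (P1) and (P2), this is
\[
\sum_{I}\frac{\Pf[-e_n(u_i,u_l)]_{I}}{\prod_{i<l\in I}c(u_i,u_l)\prod_{i\in I,\,l\notin I}c(u_i,u_l)}
=\sum_Ic[u_I]\;e_n[u_I]\prod_{i\in I}\prod_{l\ne i}\frac1{c(u_i,u_l)} .
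\]
Since $\prod_{l\ne i}c(u_i,u_l)^{-1}$ is the residue of $z^{-n}\phi_\varrho(z)/(1-z^2)$ at $u_i$, we obtain
\begin{equation}\label{floor}
\frac{\mathcal W(\varrho)}{\mathcal Z(\varrho)}=\sum_{j\ge0}\frac1{j!}\int_{|z_i|=R}c[Z]\;(\Omega_n^0-\Omega_n)[Z]\prod_{i=1}^j\frac{(1-rz_i)\phi_\varrho(z_i)}{z_i(1-z_i^2)}\frac{dz_i}{2\pi\I}.
\end{equation}
By continuity, \eqref{floor} holds for all $u_i\in[0,R)$.

\emph{Step 2: letting $n\to\infty$.}
Adding zero variables changes neither the left side of \eqref{floor} nor $\phi_\varrho$. For $|z|=|w|=R$, put
\[
\Delta(k,l)=\sum_{y>k\text{ or }y'>l}A(y,y')z^yw^{y'},
\]
with $y,y'$ ranging over $\Z$. As $r<R<1$, the sum of the absolute values is at most $CR^{2(k\wedge l)}$. Also $\E[|\cE_z\cE'_w|R^{2(\m\wedge\m')}]\le C\,\E R^{-|S_M-S'_M|}<\infty$, because $R>a$. Hence $\Omega_n^0-\Omega_n\to\E[\cE_z\cE'_w\Delta(\m,\m')]$ uniformly. Summing geometric series gives, for $k\ge l$,
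\[
\Delta(l,l)=\frac{(zw)^{l+1}c(z,w)}{(z-r)(w-r)},\qquad
\Delta(k,l)-\Delta(l,l)=-\frac{(zw)^{l+1}}{w-r}\sum_{0\le j<k-l}(rz)^j .
\]
The case $k<l$ follows by antisymmetry. So the limit is $zw\,\Theta(z,w)/((z-r)(w-r))$. By (P4) we may pass to the limit in \eqref{floor}. This gives \eqref{general} for every finite list of variables in $[0,R)$.

\emph{Step 3: the negative row.}
Let $\varepsilon\varrho$ be the specialization with generating function $H(\varrho;\varepsilon z)$, and consider
\[
\mathcal W(\varepsilon\varrho)-\mathcal Z(\varepsilon\varrho)\,\mathcal S(\varepsilon\varrho).
\]
The coefficient of $\varepsilon^k$ is a fixed symmetric function of degree $k$, evaluated at $\varrho$. Indeed, in the $j$th term of $\mathcal S$ the factor $\prod_i\phi_{\varepsilon\varrho}(z_i)$ contributes a combination of products of power sums with coefficients $O(j^k)$, and the sum over $j$ converges by (P4). This symmetric function vanishes on all finite lists from $[0,R)$, so it is zero.

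For $\varrho=\varrho_N$, the displayed expression is holomorphic in $|\varepsilon|<1$ and continuous on $|\varepsilon|\le1$, by absolute summability and (P4). It therefore vanishes at $\varepsilon=1$.
\end{proof}

\section{Limit to the two-parameter stationary case}\label{S4}

Fix $R_0\in(a,1)$ and use the circle $|z|=R_0$ in the definition of $D_N$.

\begin{lem}\label{analytic}
The functions $E(t,s)$ and $D_N(t,s)/(t-s)$ are holomorphic in $(r,s,t)$ for $R_0<|s|,|t|<1/R_0$ and $|r|<1/a$.
\end{lem}

\begin{proof}
By Lemma~\ref{holo}, $K$, $v_t$ and $v_s$ are holomorphic and locally uniformly bounded on the contour. We have
\[
E=c(t,s)\big(1-\varphi(t)\varphi(s)\Theta_1(t,s)\big)-\varphi(t)\varphi(s)\Theta_2(t,s).
\]
The bracket vanishes when $ts=1$, by Lemma~\ref{holo} and $\varphi(s)\varphi(1/s)=1$. So $E$ is holomorphic. By (P4) the series for $D_N$ converges locally uniformly. Exchanging $t$ and $s$ exchanges the two border rows and columns, so $D_N$ is antisymmetric and hence divisible by $t-s$.
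\end{proof}

\begin{lem}\label{residues}
If $R_0<s,t<1$ and $s\ne t$, the right side of \eqref{shifted} equals $D_N(t,s)/c(t,s)$.
\end{lem}

\begin{proof}
We use the identities $c(z,1/u)=1/c(z,u)$ and $c(1/t,1/s)=c(t,s)$. Shrink the contours in \eqref{shifted} from radius $R$ to radius $R_0$. The only poles crossed are those of $c(z,1/t)c(z,1/s)\nu(dz)$ at $t$ and $s$. Their residues are $\varphi(t)/c(t,s)$ and $-\varphi(s)/c(t,s)$. By (P1), each pole is used by at most one variable.

Sort the terms by the set of poles used, and apply (P1) again. After multiplication by $c(t,s)$, the result is $\sum_j\frac1{j!}\int(\cdots)\prod_i\nu(dz_i)$, with integrand
\begin{multline}\label{four}
c[1/t,1/s,Z]\,\Theta[Z]+\varphi(t)\,c[1/s,Z]\,\Theta[t,Z]\\
-\varphi(s)\,c[1/t,Z]\,\Theta[s,Z]-\varphi(t)\varphi(s)\,c[Z]\,\Theta[t,s,Z].
\end{multline}

On the other hand, the matrix in \eqref{border} that defines $D_N$ is a sum $A+A'$. Here $A$ is the matrix of $c$ at $(1/t,1/s,Z)$, placed on the border indices and the first components. The matrix $A'$ is that of $-\Theta$ at $(t,s,Z)$, placed on the border indices and the second components, with its border rows and columns multiplied by $-\varphi(t)$ and $-\varphi(s)$.

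In (P2), all first components must go to $A$ and all second components to $A'$. Separating them costs the sign $(-1)^{j(j-1)/2}$. The four ways of assigning the two border indices then give the four terms of \eqref{four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $F_N(\bd)=\Pb(h_N(x_i)\le d_i\ \forall i)$ for $h_0=\cI_{r,s,t}$. Proposition~\ref{series} and Lemma~\ref{residues} give
\begin{equation}\label{cont}
\sum_{y\ge0}(st)^yF_N(\bd-y\mathbf 1)=\frac{D_N(t,s)}{t-s}
\end{equation}
on an open subset of the convex set $U=\{R_0<s,t<1/R_0,\ 0<r<t\}$. The sum is finite because $h_N\ge0$.

The event defining $F_N$ depends on finitely many independent geometric variables, so $F_N$ is real analytic on $U$. It is continuous up to $r=0$ and $r=t$, since the law of $h_0$ on a finite interval is continuous there in total variation. By Lemma~\ref{analytic}, \eqref{cont} holds on $U$ and on these two faces.

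Given an admissible pair, choose $R_0\in(a,s)$ and set $t=1/s$. This gives
\begin{equation}\label{sum}
\Upsilon_N(\bd)=\sum_{y\ge0}F_N(\bd-y\mathbf 1),
\end{equation}
and the theorem follows.
\end{proof}

\section{Asymptotics of the kernel}\label{S5}

Assume the hypotheses of Theorem~\ref{T2}. Let $x_i=\lfloor2L^2\xi_i/\kappa_2\rfloor$, and let $d_i$ be any integers with
\[
(d_i-2\kappa_1N-\kappa_1x_i)/L\to\tilde d_i .
\]
Constants below do not depend on $N$, which is taken large.

Put $d_*=\lfloor2\kappa_1N\rfloor$. Replacing every $d_i$ by $d_i-d_*$ multiplies $\Theta(z,w)$ by $(zw)^{-d_*}$. If we also replace $\varphi(z)$ by $z^{d_*}\varphi(z)$, then $D_N$ is unchanged. We make both replacements in the next two lemmas, and write $z=e^{\zeta/L}$, $w=e^{\eta/L}$.

Let $\delta=1-a$, and let $\psi(\theta)=\log\frac{1-a}{1-ae^\theta}$ be the cumulant generating function of $\Geom(a)$. Then $|\psi|\le\log2$ for $|\theta|\le\delta/4$. Also $L\delta\asymp N^{1/3}$, $M=O(N^{2/3})$ and $1/\delta=O(N)$. Set
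\[
\bar S_x=(S_x-\kappa_1x)/L,\qquad \Lambda(\zeta)=e^{\zeta\kappa_1M/L}\Big(\frac{1-az}{1-a}\Big)^M,
\]
so that $\cE_z=e^{\zeta\bar S_M}\Lambda(\zeta)$. Taylor's formula for $\psi$, with Cauchy's estimates for the remainder, gives for $|\zeta|=O(N^{1/4})$
\begin{equation}\label{taylor}
\begin{aligned}
\log\varphi(z)&=-\zeta^3/3+O(N^{-2/3}|\zeta|^5+|\zeta|/L),\\
\log\Lambda(\zeta)&=-\xi_m\zeta^2+O(N^{-2/3}|\zeta|^2+N^{-1/3}|\zeta|^3).
\end{aligned}
\end{equation}
The same expansion shows that $(\bar S_{x_i})_i\Rightarrow(B(\xi_i))_i$. With $\|\bar S\|=\max_i|\bar S_{x_i}|$, it also gives
\begin{equation}\label{moment}
\E e^{u\|\bar S\|}\le2m\,e^{Cu^2}\qquad\text{for }0\le u=O(N^{1/4}).
\end{equation}
Write $\wt\Theta=\tilde c\,\wt\Theta_1+\wt\Theta_2$ in the same way as for $\Theta$.

\begin{lem}\label{kernel}
For $k=1,2$ and $\Re\zeta,\Re\eta\in[-2N^{1/4},\gamma]$,
\[
|\Theta_k(z,w)|\le f(\zeta)f(\eta),\qquad f(\zeta)=C(1+|\zeta|)e^{C(\Re\zeta)^2}|\Lambda(\zeta)|.
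\]
Moreover, $\Theta_k(z,w)\to\wt\Theta_k(\zeta,\eta)$ locally uniformly on $\{\Re\zeta,\Re\eta<\gamma\}$.
\end{lem}

\begin{proof}
We have $|\m|/L\le C+\|\bar S\|$. Also $r,|z|\le e^{C/L}$ and $|z-1|\le C|\zeta|/L$. Writing $z-r=(z-1)+(1-r)$, we get for $n\ge0$
\[
|\ell_z(n)|\le\big(C|\zeta|n/L+|1-r^n|\big)e^{Cn/L}\le C(1+|\zeta|)e^{C'n/L}.
\]
Both integrands are therefore at most
\[
C(1+|\zeta|)(1+|\eta|)\,|\Lambda(\zeta)\Lambda(\eta)|\exp\big(C(1+|\Re\zeta|+|\Re\eta|)(1+\|\bar S\|+\|\bar S'\|)\big).
\]
With \eqref{moment}, this proves the bound and gives uniform integrability for fixed $\zeta,\eta$.

Couple the walks so that $\bar S_{x_i}$ and $\bar S'_{x_i}$ converge almost surely. Then $\m/L\to\tilde\m$ and $\m'/L\to\tilde\m'$. If $\rr$ is finite and $n/L\to u$, then $\ell_z(n)\to\tilde\ell_\zeta(u)$, as a Riemann sum.

If $\rr=-\infty$, then $L(1-r)\to\infty$. So for $n/L\to u>0$,
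\[
\ell_z(n)=\frac{z-r}{1-rz}\big(1-(rz)^n\big)\to1,
\]
while $\ell_z(n)=0$ for $n\le0$. It remains to consider the event $\tilde\m=\tilde\m'$. Up to a null set, this occurs only if $\xi_1=0$ and both minima are attained only at $i=1$. In that case $\m=\m'=d_1$ for large $N$, and both $\ell$-terms vanish.

Thus the integrands converge almost surely, and the expectations converge. Vitali's theorem makes the convergence locally uniform.
\end{proof}

\begin{lem}\label{pfconv}
We have $L^{-1}\Upsilon_N(\bd)\to\wt\Upsilon(\tilde\bd)$. The function $y\mapsto\wt\Upsilon(\tilde\bd+y\mathbf 1)$ is entire.
\end{lem}

\begin{proof}
We first show that $D_N(e^{\tau/L},e^{\sigma/L})\to\wt D(\tau,\sigma)$ uniformly for $|\tau|\le\gamma-1$, $|\sigma|\le\gamma-2$.

In the variable $\zeta$, take the contour that follows $\wt\Gamma$ for $0\le u\le N^{1/4}$ and then continues vertically to $\operatorname{Im}\zeta=\pm\pi L$. Its image in the $z$-plane is closed. It lies in the required annulus because $N^{1/4}/L=o(\delta)$.

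If $\Re(\zeta+\eta)\le-1$, then $|1-zw|\ge1-e^{-1/L}$, so $|c(z,w)|\le C(1+|\zeta|)(1+|\eta|)$. This bound applies to every occurrence of $c$ in $K$ and in the border vectors. Similarly, $|dz/(1-z^2)|\le C|d\zeta|$ on the contour.

The corner entry $E$ is holomorphic by Lemma~\ref{analytic}. By Lemma~\ref{kernel} it converges uniformly on the torus $|\tau|=\gamma-1$, $|\sigma|=\gamma-2$, where $|\tau+\sigma|\ge1$. By the maximum principle it converges on the whole polydisc. Its limit is a holomorphic extension of $\wt E$.

By (P4) and Lemma~\ref{kernel}, the $j$th integrand of $D_N$ is at most
\[
C^{j+1}(2j+2)^{(j+1)/2}\prod_{i=1}^jg(\zeta_i),\qquad g(\zeta)=(1+|\zeta|)^3e^{C(\Re\zeta)^2}|\Lambda(\zeta)\varphi(z)|.
\]
On the two rays, \eqref{taylor} gives $g(\zeta)\le Ce^{-u^3/4}$. On the vertical parts, $|z|=R$ is constant, with $a<R<1$. For $z=Re^{\I\vartheta}$,
\[
\Big|\frac{1-az}{1-a/z}\Big|^2=\frac{(1-aR)^2+4aR\sin^2(\vartheta/2)}{(1-a/R)^2+4(a/R)\sin^2(\vartheta/2)}.
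\]
This decreases in $|\vartheta|\in[0,\pi]$, since $p\mapsto p/(1-p)^2$ increases on $(0,1)$. Hence $|\varphi|\le Ce^{-N^{3/4}/4}$ on the vertical parts. There we also have $|\Lambda|\le(2/\delta)^M\le e^{CN^{2/3}\log N}$, and their length is polynomial in $N$. So the integral of $g$ over the vertical parts tends to $0$.

On the rays, all entries converge and $\nu(dz)\to\tilde\nu(d\zeta)$. Since $\sum_jC^j(2j+2)^{(j+1)/2}/j!<\infty$, dominated convergence proves the claim.

Both $D_N$ and $\wt D$ are holomorphic and antisymmetric. So their quotients by $L(e^{\tau/L}-e^{\sigma/L})$ and by $\tau-\sigma$ converge locally uniformly in the open polydisc, including on $\tau=\sigma$. Taking $\sigma=-\tau=L\log s$ proves the first assertion.

Adding $y\mathbf 1$ to $\tilde\bd$ multiplies $\wt\Theta(\zeta,\eta)$ by $e^{(\zeta+\eta)y}$. The singularity of $\wt E$ stays removable, and the limiting bounds are locally uniform in $y\in\mathbb C$. This proves the second assertion.
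\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{sum} and the monotonicity of $F_N$, for every integer $k\ge1$,
\[
\frac{\Upsilon_N(\bd)-\Upsilon_N(\bd-k\mathbf 1)}k\le F_N(\bd)\le\frac{\Upsilon_N(\bd+k\mathbf 1)-\Upsilon_N(\bd)}k .
\]
Take $k=\lfloor\varepsilon L\rfloor$, let $N\to\infty$ using Lemma~\ref{pfconv}, and then let $\varepsilon\to0$. Thus $F_N(\bd)$ converges to the right side of \eqref{limit}. This limit is monotone in each coordinate and continuous in the direction $\mathbf 1$, hence continuous.

It remains to prove tightness. With $t=1/s$ we have $\Pb(R_1(1)-Y\ge k)=(at)^k\frac{1-rs}{1-ra}$ for $k\ge1$. Therefore
\[
\E(R_1(1)-Y)_+=\frac{at}{1-at}-\frac{ra}{1-ra}.
\]
By \eqref{rec} and Proposition~\ref{stat},
\[
\E h_N(0)=N\,\E h_1(0)=N\big(\psi'(\log s)+\psi'(-\log s)\big)=2\kappa_1N+O(L).
\]
For the single point $x_1=0$, \eqref{sum} reads $\Upsilon_N(d)=\E(d+1-h_N(0))_+$. By Lemma~\ref{pfconv} this is $O(L)$ at $d=d_*$. Together these estimates show that $\E|\bar h_N(0)|$ is bounded.

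Next, Donsker's theorem for triangular arrays gives $(R_i(x)-\kappa_1x)/L\Rightarrow B_i(\xi)$ for $i=1,2$. Also $Y/L\Rightarrow\wt Y$ in $[0,\infty]$. By Proposition~\ref{stat} and the continuous mapping theorem,
\begin{equation}\label{donsker}
\bar h_N-\bar h_N(0)\Rightarrow\wt\cI_{\rr,\s}.
\end{equation}
So $\bar h_N$ is tight, and every subsequential limit satisfies \eqref{limit}.
\end{proof}

\section{Matching the three phases on the diagonal}\label{S6}

The proof of Theorem~\ref{T3} uses no formulas. Its tool is the interchangeability of queues in series, due to Weber \cite{Weber}. For one endpoint on the diagonal, exchanging the boundary parameter with a row parameter goes back to Baik and Rains \cite{BR01}. Further parameter symmetries of half-space LPP appear in \cite{BC23,DZ,Lou}. What is new here is the consequence for stationary data.

Let $u\in[0,1/a)$, and let the starting height $y$ and the input $f$ take values in $\Z\cup\{-\infty\}$. We write $Q_u^yf$ for the profile $g$ given by
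\[
g(0)=y,\qquad g(x)=\max\{g(x-1),f(x)\}+\Geom(ua).
\]
Each use of $Q$ has fresh independent weights.

\begin{lem}\label{swap}
Let $0\le u<u'<1/a$ and $y'\in\Z$, and let $U\sim\Geom(u/u')$ be independent of the weights. Then
\[
Q_{u'}^{y'}Q_u^yf\eqd Q_u^{y'}Q_{u'}^{\max\{y,\,y'-U\}}f .
\]
\end{lem}

\begin{proof}
Let $\alpha'_x\sim\Geom(u'a)$ and $\beta'_x\sim\Geom(ua)$ be the weights of the lower and upper rows on the right side. Put $U_0=U$ and
\[
U_x=\beta'_x+(U_{x-1}-\alpha'_x)_+,\qquad \beta_x=\beta'_x+(\alpha'_x-U_{x-1})_+,\qquad \alpha_x=U_{x-1}\wedge\alpha'_x .
\]
The map $(U_{x-1},\alpha'_x,\beta'_x)\mapsto(U_x,\beta_x,\alpha_x)$ is an involution of $\Z_{\ge0}^3$. It preserves the sum of the first and third coordinates, and the sum of the second and third. Hence it preserves $\Geom(u/u')\otimes\Geom(u'a)\otimes\Geom(ua)$. By induction, all the $\alpha_x\sim\Geom(ua)$ and $\beta_x\sim\Geom(u'a)$ are independent. Use them as the weights of the lower and upper rows on the left side.

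Let $g,h$ be the lower and upper rows on the left, and $g',h'$ those on the right. We claim that $h'(x)=h(x)$ and $g'(x)=\max\{g(x),h(x)-U_x\}$. This holds at $x=0$. Assume it at $x-1$, and put $G=\max\{g(x-1),f(x)\}$ and $H=h(x-1)$. Then $g'(x)=\max\{G,H-U_{x-1}\}+\alpha'_x$, so
\[
h'(x)=\max\{H+\beta_x,\ G+\alpha_x+\beta_x\}=h(x).
\]
Since $\beta_x-U_x=\alpha'_x-U_{x-1}$, we also get
\[
\max\{g(x),h(x)-U_x\}=\max\{G+\alpha'_x,\ H+\alpha'_x-U_{x-1}\}=g'(x).\qedhere
\]
\end{proof}

We use two special cases. The first holds for all $u,u'\in[0,1/a)$, and the second for $u<u'$:
\begin{equation}\label{two}
Q_{u'}^yQ_u^yf\eqd Q_u^yQ_{u'}^yf,\qquad Q_u^0Q_{u'}^{-U}(-\infty)\eqd Q_{u'}^0(-\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
For a nondecreasing profile $f$, write $f^+(x)=f(x+1)$ and $Pf=Q_r^{f(0)}f$. One step of \eqref{rec} is
\[
T_rf=Q_a^yf^+,\qquad y=f(1)+\Geom(ra).
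\]
For a variable $y$ with the same law, $(Pf)^+=Q_r^yf^+$. So the first identity in \eqref{two} gives
\begin{equation}\label{inter}
PT_rf=Q_r^yQ_a^yf^+\eqd Q_a^yQ_r^yf^+=T_0Pf .
\end{equation}

With $t=1/s$, Definition~\ref{def} says that $\cI_{r,s}=Q_s^0Q_t^{-Y}(-\infty)$, where $Y\sim\Geom(r/t)$. The two identities in \eqref{two} give
\[
P\cI_{r,s}=Q_r^0Q_s^0Q_t^{-Y}(-\infty)\eqd Q_s^0Q_r^0Q_t^{-Y}(-\infty)\eqd Q_s^0Q_t^0(-\infty)=\cI_{0,s}.
\]
When $r=t$, the second equality in law is immediate because $Y=\infty$.

Let $h^0_N$ be the stationary model with parameters $(0,s)$. Since $(Pf)(0)=f(0)$, induction using \eqref{inter} gives, for every $N$,
\[
\big(h_0(0),\dots,h_N(0),Ph_N\big)\eqd\big(h^0_0(0),\dots,h^0_N(0),h^0_N\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The three laws are those of $\mathcal A_{\rr,\s}(0)$, $\mathcal A_{\rr,0}(0)$ and $\mathcal A_{\rr,\rr}(0)$. The bounded changes of the index $N$ in \cite{OZ} do not affect the limits in Theorem~\ref{T2}. By Theorem~\ref{T3}, we may replace $r$ by $s$ before taking the limit.
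\end{proof}

\section{Matching with the half-space KPZ fixed point}\label{S7}

We use \cite[Theorem 1.1]{DZ}, which is the following statement. Consider half-space LPP with exponential weights of rate $1$ off the diagonal and rate $\alpha$ on it, and write $G^{\exp}$ for its passage times. Take $\alpha=\frac12-2^{-4/3}\rr N^{-1/3}$ if $\rr$ is finite, and any fixed $\alpha>\frac12$ if $\rr=-\infty$. With $(\xi,T)_N=(\lfloor NT+2^{5/3}N^{2/3}\xi\rfloor,\lfloor NT\rfloor)$, the field
\[
2^{-4/3}N^{-1/3}\Big(G^{\exp}\big((u,T')_N;(\xi,T)_N\big)-4N(T-T')-2^{8/3}N^{2/3}(\xi-u)\Big)
\]
converges in law to the continuous field $\mathcal L^{\rr}(u,T';\xi,T)$. The convergence is uniform on compact subsets of $\{u,\xi\ge0,\ T'<T\}$.

\begin{proof}[Proof of Theorem~\ref{T4}]
Multiply the exponential weights by $N$ and take integer parts. This gives the geometric model with $q=e^{-1/N}$ and $r=e^{(1/2-\alpha)/N}$. For these values,
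\[
L\sim2^{4/3}N^{4/3},\qquad \kappa_1=2N+O(1),\qquad 2L^2/\kappa_2\sim2^{5/3}N^{2/3},\qquad L\log r\to\rr .
\]
Rounding changes the weight of a path of length $O(N)$ by $O(N)=o(L)$. So the rescaled geometric passage times $G$ also converge to $\mathcal L^{\rr}$. Take $s=\min\{e^{\s/L},1/r\}$ and $h_0=\cI_{r,s}$. Theorem~\ref{T2} applies to this sequence of parameters.

For $n=\lfloor NT\rfloor$ and $x=\lfloor2L^2\xi/\kappa_2\rfloor$, let $H_N(T,\xi)=(h_n(x)-2\kappa_1n-\kappa_1x)/L$. We have
\begin{equation}\label{var}
h_n(x)=\max_{y\ge1}\big\{h_0(y)+G\big((y+1,2);(n+1+x,n+1)\big)\big\}.
\end{equation}
Let $H_N^A$ be the same quantity with the maximum restricted to $y\le y_A:=2L^2A/\kappa_2$. By \eqref{donsker} and the convergence of $G$, jointly at finitely many points,
\[
H_N^A(T,\xi)\Rightarrow\max_{0\le u\le A}\big\{\wt\cI_{\rr,\s}(u)+\mathcal L^{\rr}(u,0;\xi,T)\big\}.
\]
The right side increases to $\mathfrak h(T,\xi)$ as $A\to\infty$.

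To remove the restriction, let $h'_0=\cI_{r,s'}$ be an independent profile with $s'=se^{-1/L}$, and evolve it with the same weights. By Theorem~\ref{T2}, applied with $n$ in place of $N$, both $H_N(T,\xi)$ and $H_N'(T,\xi)$ are tight. If $H_N\ne H_N^A$, the maximum in \eqref{var} is attained at some $y>y_A$, and therefore
\begin{equation}\label{loc}
H_N(T,\xi)-H'_N(T,\xi)\le L^{-1}\sup_{y>y_A}\{h_0(y)-h'_0(y)\}.
\end{equation}
Definition~\ref{def} gives
\[
h_0(y)\le\max_{1\le k\le y}\{R_1(k)+R_2(y)-R_2(k-1)\},\qquad h_0'(y)\ge R'_1(y)-Y'.
\]
In rescaled units, $R_1$ and $R_2$ have drift at most $2|\s|+o(1)$, while $R_1'$ has drift $2|\s|+2+o(1)$. All three have bounded variance per unit length, and $Y'/L$ is tight. By Kolmogorov's maximal inequality on dyadic blocks, the right side of \eqref{loc} tends to $-\infty$ in probability as $A\to\infty$, uniformly in large $N$. Hence
\[
\lim_{A\to\infty}\limsup_{N\to\infty}\Pb\big(H_N(T,\xi)\ne H_N^A(T,\xi)\big)=0 .
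\]

Thus $H_N\Rightarrow\mathfrak h$ jointly at finitely many points $(T,\xi)$. At $T=1$, Theorem~\ref{T2} identifies the limit with \eqref{limit}.

For the last assertion, take two values of $\rr$, with corresponding parameters $r$ and $r'$. Run the argument for both with the common value $s=\min\{e^{\s/L},1/r,1/r'\}$. By Theorem~\ref{T3}, the two processes $H_N(\cdot,0)$ have the same law, and so do their limits.
\end{proof}

\end{document}
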